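# On (dis)continuous Quantum Mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which members of the unified family of Doebner–Goldin and logarithmic Schrödinger equations have continuous time evolutions on $L^2(\mathbb R^d)$. Admitting time-dependent potentials of finite integrated strength, we prove that every such member is linearizable up to its logarithmic term. The result holds in every dimension and requires no assumption on locality or entanglement. We close with the questions it leaves undecided.

## I. The Cauchy problem in nonlinear quantum mechanics

Several questions go under this name, and we first set aside those that are not our subject.

One may ask for regular solutions on short time intervals. Such solutions have been constructed for Doebner–Goldin equations [1] by Teismann [2], and for a related dissipative model in [3]. There are also sharp criteria for Schrödinger equations with derivative nonlinearities in Sobolev spaces of high order [4]. These results do not decide whether the evolution extends to all square integrable wave functions.

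One may restrict the nonlinearity to the logarithm of Bialynicki-Birula and Mycielski [5]. Then there is a global Lipschitz flow on $L^2$ [6,7].

One may also assume that solutions exist and ask whether they transmit signals. Lücke found such effects for two entangled particles, both for the Doebner–Goldin equations that are not formally linearizable and for the logarithmic equation [8,9].

Our question comes before that of signalling. In Mielnik's framework [10], as formulated by Nattermann [11], the time evolutions of a quantum system are homeomorphisms of its space of wave functions. Nonlinear gauge transformations of linear quantum mechanics provide examples on $L^2$. They belong to a larger, unified family of equations [12], whose global Cauchy problem is named in [11] as an obstacle to finding a new theory. We show that for the non-linearizable members this obstacle cannot be removed.

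## II. Continuous time evolutions

Let $\mathcal H=L^2(\mathbb R^d)$, $\rho=|\psi|^2$ and $J=\operatorname{Im}\bar\psi\nabla\psi$. The unified family is
$$
i\partial_t\psi=\Big(i\nu_1R_1+i\nu_2R_2+\mu_0V+\sum_{k=1}^5\mu_kR_k+\alpha_1\ln\rho\Big)\psi, \tag{1}
$$
where
$$
R_1=\frac{\nabla\cdot J}{\rho},\quad R_2=\frac{\Delta\rho}{\rho},\quad R_3=\frac{J^2}{\rho^2},\quad R_4=\frac{J\cdot\nabla\rho}{\rho^2},\quad R_5=\frac{(\nabla\rho)^2}{\rho^2}.
$$
We take the coefficients to be real constants with $\nu_1\mu_0\ne0$. We shall use the gauge invariants [12]
$$
\begin{gathered}
\iota_1=\nu_1\mu_2-\nu_2\mu_1,\qquad \iota_2=\mu_1-2\nu_2,\qquad \iota_3=1+\mu_3/\nu_1,\qquad \iota_4=\mu_4-\mu_1\mu_3/\nu_1,\\
\iota_5=\nu_1(\mu_2+2\mu_5)-\nu_2(\mu_1+2\mu_4)+2\nu_2^2\mu_3/\nu_1 .
\end{gathered}
$$

The *external conditions* are the real potentials of finite *strength* $\int\|V(t,\cdot)\|_\infty\,dt$.

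A *regular solution* on a compact time interval is a function $\psi=e^{A+iS}$ such that $A,S$ are real and locally Lipschitz in $(t,x)$, the map $t\mapsto\psi_t\in\mathcal H$ is Lipschitz, and (1) holds when written as equations for $A$ and $S$. These equations are linear in the second derivatives and are read in the sense of distributions. With one exception, indicated below, the solutions we construct are classical.

A *continuous evolution* for $V$ is a family of maps $\Phi_{t,s}:\mathcal H\to\mathcal H$, $s,t\in\mathbb R$, with three properties:

- $\Phi_{t,t}=\mathrm{id}$ and $\Phi_{t,s}\circ\Phi_{s,r}=\Phi_{t,r}$;
- $(t,s,\psi)\mapsto\Phi_{t,s}\psi$ is continuous;
- $\Phi_{t,s}\psi_s=\psi_t$ for every regular solution with potential $V$.

No rule for the behaviour at nodes is prescribed, and no continuity in $V$ is required.

> **Theorem.** Let $d\ge1$.
>
> **(a)** Unless
> $$\iota_2=\iota_3=\iota_4=\iota_5=0,\qquad \iota_1>0, \tag{2}$$
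> there are potentials of arbitrarily small strength for which (1) has no continuous evolution.
>
> **(b)** If (2) holds and $2\iota_1=\nu_1^2$, then (1) has a continuous evolution for every potential of finite strength.

Condition (2) is the known condition of linearizability up to the logarithmic term. When it holds, the gauge transformation
$$
e^{A+iS}\longmapsto e^{A+i(S+\gamma A)/\Lambda},\qquad \gamma=2\nu_2/\nu_1,\quad \Lambda=\sqrt{2\iota_1}/|\nu_1|, \tag{3}
$$
turns (1) into the linear equation if $\alpha_1=0$, and into the logarithmic equation otherwise. The case $\Lambda=1$ is the one in which (3) is a homeomorphism of $\mathcal H$.

Part (a) is the new statement. Part (b) is a short consequence of [6].

Rapid oscillations are an established tool for proving ill-posedness [13,14]. The closest precedent we know for our drift mechanism is the work of Jerrard and Smets on Schrödinger maps [15]. The amplification along rays in Section VI is the effect behind Mizohata's condition for linear equations [16]. We carry it to finite amplitude by Whitham's modulation method [17], using analytic data as in [18].

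## III. Equivalent equations and instability

The map $N_\gamma\psi=\psi e^{i\gamma\ln|\psi|}$ is a bi-Lipschitz homeomorphism of $\mathcal H$ and carries rays onto rays. Apply it with $\gamma=2\nu_2/\nu_1$, take $-2\nu_1t$ as the new time, and rescale $V$. Equation (1) becomes
$$
A_t=-\tfrac12\Delta S-\nabla A\cdot\nabla S, \tag{4a}
$$
$$
S_t=a_1\Delta S+a_2\Delta A+a_3|\nabla S|^2+a_4\nabla A\cdot\nabla S+a_5|\nabla A|^2-bA-V, \tag{4b}
$$
with
$$
a_1=\frac{\iota_2}{2\nu_1},\quad a_2=\frac{\iota_1}{\nu_1^2},\quad a_3=\frac{\iota_3-1}{2},\quad a_4=\frac{\iota_4+\iota_2\iota_3}{\nu_1},\quad a_5=\frac{\iota_1+\iota_5}{\nu_1^2},\quad b=-\frac{\alpha_1}{\nu_1}.
$$
Condition (2) reads $a_1=a_4=0$, $a_3=-\frac12$, $a_5=a_2>0$. If it fails, one of four cases occurs:

1. $a_1\ne0$ or $a_2<0$;
2. $a_1=a_2=0$;
3. $a_1=0$, $a_2>0$ and $a_5\ne-2a_2a_3$;
4. $a_1=0$, $a_2>0$, $a_5=-2a_2a_3$ and $(a_3,a_4)\ne(-\frac12,0)$.

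Call (4) *unstable* if there are $\varphi\in\mathcal H$ and $\varepsilon_*>0$ with the following property. For every $\eta>0$ there is a regular solution, with a potential of strength less than $\eta$, on an interval with endpoints $t_0,t_1$ (in either order), such that
$$
|t_1-t_0|<\eta,\qquad \|\psi_{t_0}-\varphi\|<\eta,\qquad \operatorname{dist}(\psi_{t_1},\mathbb C\varphi)\ge\varepsilon_* . \tag{5}
$$

**Lemma 1.** *The conclusion of part (a) holds for every unstable equation.*

*Proof.* Choose solutions $\psi^n$ as in (5), with $\sum\eta_n$ as small as desired. Translate their time intervals so that they are disjoint and converge to $0$. Let $V$ equal the $n$-th potential on the $n$-th interval and vanish elsewhere. A continuous evolution for $V$ would give
$$
\psi^n_{t_1^n}=\Phi_{t_1^n,t_0^n}\psi^n_{t_0^n}\longrightarrow\Phi_{0,0}\varphi=\varphi,
$$
contradicting (5). ∎

We shall also use the familiar Gaussian solutions (see, e.g., [19]). For $d=1$ and $V=0$, put $A=A_0(t)-x^2/2w$ and $S=S_0(t)+gx^2/2w$. Then (4) reduces to
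$$
\dot w=2g,\qquad \dot g=\frac2w\big[(1+a_3)g^2-a_4g+a_5\big]+b, \tag{6}
$$
with $e^{2A_0}\sqrt w$ constant and $S_0$ given by a quadrature.

Products of solutions in different variables solve (4), with the potentials added. We may therefore multiply one-dimensional solutions by a fixed product $G_t$ of $d-1$ Gaussians, defined near $t=0$. Since
$$
\operatorname{dist}(\psi\otimes G_t,\mathbb C\,\varphi\otimes G_0)\ge\|G_t\|\operatorname{dist}(\psi,\mathbb C\varphi),
$$
instability for $d=1$ implies instability for all $d$. Until Section VII we take $d=1$.

Write $\langle\cdot\rangle$ for the mean over a period. Suppose that $|\psi|=f(x,N\theta(x))+o(1)$ in $L^2(I)$ as $N\to\infty$, where $I$ is a compact interval, $f$ is continuous and periodic in its second argument, and $\theta\in C^1(I)$ has positive derivative. Then $|\psi|$ converges weakly to $\langle f\rangle$, while $\int_I|\psi|^2\to\int_I\langle f^2\rangle$. Hence, for every $\varphi$,
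$$
\liminf_{N\to\infty}\operatorname{dist}(\psi,\mathbb C\varphi)^2\ge\int_I\big(\langle f^2\rangle-\langle f\rangle^2\big)\,dx. \tag{7}
$$

## IV. Periodic disturbances

In this section $E(x)=-\sqrt{1+x^2}$ and $\varphi=e^E$. We also fix a nonzero real function $\chi\in C_c^\infty(\mathbb R)$.

**Lemma 2.** *Let $P=(P_1,P_2)(\tau,X,x)$ be real, $2\pi$-periodic in $X$, and bounded with all derivatives for $\tau$ in a compact interval. Suppose that for each $x$ it solves (4) in the variables $(\tau,X)$, with $b=0$ and potential $W(\tau,X,x)$. Then there are regular solutions on the corresponding intervals $t=\tau/k^2$ such that, as $k\to\infty$,*
$$
\sup_t\big\|\psi_t-\varphi\,e^{(P_1+iP_2)(k^2t,kx,x)}\big\|\to0,\qquad \int\|V\|_\infty dt\le\int\sup_{X,x}|W|\,d\tau+O(k^{-1}).
$$

*Proof.* Put $S=P_2-btE$ and $A=E+P_1+B$, and use the variables $\tau=k^2t$, $X=kx$. Equation (4a) becomes
$$
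B_\tau+S_XB_X=O(k^{-1}).
$$
All $X$-derivatives of the source are $O(k^{-1})$, and $S_X$ has uniformly bounded derivatives. Solving along characteristics with zero initial value gives $B,B_X,B_{XX}=O(k^{-1})$.

Now define $V$ by (4b). The unbounded terms $bE$ cancel, so $k^{-2}V=W+O(k^{-1})$. The convergence of $\psi_t$ follows by dominated convergence. ∎

### Case 1: growing modes

For $b=V=0$, equation (4) has the form
$$
P_\tau=MP_{XX}+Q(P_X),\qquad M=\begin{pmatrix}0&-\frac12\\ a_2&a_1\end{pmatrix},
$$
with $Q$ quadratic. Since $\operatorname{tr}M=a_1$ and $\det M=a_2/2$, some eigenvalue has nonzero real part. After reversing $\tau$ if necessary, which changes the signs of $M$ and $Q$, we may assume that $-M$ has eigenvalues with positive real part. Let $\Pi$ be their spectral projection. As $1-\Pi$ has rank at most one, there are $\kappa,C>0$ such that
$$
\|e^{-M\tau}\Pi\|\le Ce^{2\kappa\tau}\quad(\tau\le0),\qquad \|e^{-M\tau}(1-\Pi)\|\le C\quad(\tau\ge0).
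$$
The range of $\Pi$ contains a real vector $\mathbf e$ with nonzero first component, because the second coordinate axis is not invariant under $M$.

We construct $u=P_X=\sum_{n\ne0}u_n(\tau)e^{inX}$ for $\tau\le0$ by the Lyapunov–Perron method, in the submultiplicative norm
$$
\|u\|=\sum_n\sup_{\tau\le0}e^{|n|(1-\kappa\tau)}|u_n(\tau)|.
$$
The equations to be solved are
$$
\begin{aligned}
u_n(\tau)={}&\tfrac\varepsilon2\,\delta_{|n|,1}\,e^{-M\tau}\mathbf e-in\int_\tau^0e^{-n^2M(\tau-\tau')}\Pi\,Q(u)_n\,d\tau'\\
&+in\int_{-\infty}^\tau e^{-n^2M(\tau-\tau')}(1-\Pi)\,Q(u)_n\,d\tau' .
\end{aligned}
$$
For a source bounded by $e^{\kappa|n|\tau'}$, each integral is at most $Ce^{\kappa|n|\tau}/(\kappa|n|)$. This compensates the factor $n$. For small $\varepsilon$, the contraction principle gives a real solution
$$
u=\varepsilon e^{-M\tau}\mathbf e\cos X+O(\varepsilon^2).
$$

Fix such an $\varepsilon$. Since $\langle Q(u)\rangle=O(e^{2\kappa\tau})$, we may set
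$$
P=\partial_X^{-1}u+\int_{-\infty}^\tau\langle Q(u)\rangle\,d\tau'.
$$
This is a smooth solution with $W=0$. It tends uniformly to zero as $\tau\to-\infty$, and $P_1(0,\cdot)$ is not constant. Apply Lemma 2 on $[-T,0]$, taking first $T$ and then $k$ large. By (7), the equation is unstable.

### Case 2: degenerate dispersion

Suppose first that $a_5\ne0$. Now (4) contains no second derivative of $A$, and we use an amplitude with corners. This is the exception mentioned in Section II.

Let $Z$ be the $2\pi$-periodic function equal to $|X|$ on $[-\pi,\pi]$. On $0\le t\le(\varepsilon k)^{-2}$ put
$$
S=a_5\varepsilon^2k^2\chi^2t-btE,\qquad A(0,x)=E+\varepsilon\chi Z(kx).
$$
Fix $\varepsilon$ and let $k\to\infty$. The velocity $S_x$ has bounded derivatives, so its inverse flow satisfies $Y(t,x)-x=O(k^{-2})$ in $C^2$. The function $A=A(0,Y)+\frac12\ln Y_x$ solves (4a), and $A_x=\pm\varepsilon k\chi+O(1)$ almost everywhere.

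The terms of order $k^2$ in (4b) cancel. Thus $V=O(k)$, and its strength is $O(k^{-1})$. Up to errors $O(\varepsilon)+o(1)$, the initial state is $\varphi$ and the final state is $e^{ia_5\chi^2}\varphi\notin\mathbb C\varphi$. The equation is unstable.

Suppose next that $a_4=a_5=0$. Solve
$$
s_\theta=a_3s_X^2,\qquad a_\theta=-\tfrac12s_{XX}-a_Xs_X,\qquad s(0,X)=\cos X,\quad a(0,X)=0
$$
by characteristics on a short interval $[0,\theta_0]$. Since $a=\frac12\theta\cos X+O(\theta^2)$, we may assume that $a(\theta_0,\cdot)$ is not constant. The pair $P=(a(\varepsilon\tau,X),\varepsilon s(\varepsilon\tau,X))$ solves (4) with $b=W=0$ for $0\le\tau\le\theta_0/\varepsilon$. Lemma 2 and (7) give instability as $\varepsilon\to0$.

Finally, suppose that $a_5=0\ne a_4$. Choose a small $g_0\ne0$ for which the bracket in (6) is negative. Then choose $w_0>0$ so small that $\dot g<0$ whenever $g=g_0$ and $0<w\le w_0$. Start from $(w_0,g_0)$ and follow the solution forwards if $g_0<0$, backwards if $g_0>0$.

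In that direction $g/g_0\ge1$ persists, and $w$ decreases at a rate of at least $2|g_0|$. The solution therefore ends at a finite time, at which either $w\to0$ or $|g|$ is unbounded. Along a sequence of times approaching it, the Gaussian tends weakly to zero while its norm stays constant. The same holds for a product of $d$ copies. There is no continuous evolution even for $V=0$.

### Case 3: drift of the phase

Put $v_0=\sqrt{a_2/2}$ and $\xi=X-v_0\tau$. Let $a_*(\xi)$ be a combination of $\cos2\xi$ and $\sin2\xi$, to be chosen, and define
$$
P_1=\varepsilon\cos\xi+\varepsilon^2a_*(\xi),\qquad v=v_0\Big(1-\frac{e^{-2P_1}}{\langle e^{-2P_1}\rangle}\Big),\qquad P_2=\partial_\xi^{-1}v+\omega\tau .
$$
The function $v$ has mean zero and satisfies $v'=2P_1'(v_0-v)$, so (4a) holds exactly. Equation (4b), with $b=0$, holds for
$$
W=a_2P_1''+v_0v+a_3v^2+a_4P_1'v+a_5(P_1')^2-\omega .
$$
Now
$$
v_0v=a_2\big(P_1-P_1^2+\langle P_1^2\rangle\big)+O(\varepsilon^3),
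$$
so the terms of order $\varepsilon$ in $W$ cancel. At order $\varepsilon^2$ only a constant and second harmonics occur. The latter are removed by $a_*$, which contributes $-3a_2a_*$. The constant is removed by
$$
\omega=\varepsilon^2\beta,\qquad \beta=\tfrac12(a_5+2a_2a_3)\ne0 .
$$
Hence $W=O(\varepsilon^3)$.

Replace $\varepsilon$ by $\varepsilon\chi(x)$ and apply Lemma 2 on $0\le\tau\le\varepsilon^{-2}$. For large $k$, the potential has strength $O(\varepsilon)$. Up to errors $O(\varepsilon)$, the state moves from $\varphi$ to $e^{i\beta\chi^2}\varphi$. The equation is unstable.

## V. Waves without drift

Case 4 contains equations arbitrarily close to the linear one, and the drift just found vanishes there. We first show that it vanishes exactly.

Divide $S$ by $\Lambda=\sqrt{2a_2}$ and multiply $t$ by $\Lambda$. This gives $a_2=\frac12$ and $a_5=-a_3$, and rescales $a_4,b,V$ by nonzero constants. In terms of $z=A+iS$, the wave function is now
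$$
\psi[z]=\exp(\operatorname{Re}z+i\Lambda\operatorname{Im}z),
$$
and (4) becomes
$$
z_t=\tfrac i2z_{xx}+qz_x^2+r\bar z_x^2-ib\operatorname{Re}z-iV,\qquad q=\frac{a_4+i(1-2a_3)}4,\quad \bar r=\tfrac i2-q. \tag{8}
$$
Our assumption is $q\ne i/2$.

For $2\pi$-periodic functions $p(\vartheta)$, put
$$
\mathcal N(p)=\tfrac i2p''+q(p')^2+r(\bar p')^2 .
$$
Fix a large integer $j$. Let $H^j_\perp$ be the periodic Sobolev space with the Fourier modes $1$ and $e^{i\vartheta}$ omitted.

**Lemma 3.** *For small $c\in\mathbb C$ there are $p(c,\cdot)\in H^{j+2}$ and $\Omega(c)\in\mathbb R$, real-analytic in $c$, such that*
$$
\Omega p'+\mathcal N(p)=0,\qquad p=ce^{i\vartheta}+O(|c|^2),\qquad \Omega=\tfrac12+O(|c|^2). \tag{9}
$$

*Proof.* The operator $\frac12\partial_\vartheta+\frac i2\partial_\vartheta^2$ multiplies $e^{in\vartheta}$ by $\frac i2(n-n^2)$. It is therefore invertible from $H_\perp^{j+2}$ to $H_\perp^j$. For $(c,\Omega)$ near $(0,\frac12)$, the analytic implicit function theorem gives a unique small $p\in ce^{i\vartheta}+H^{j+2}_\perp$ with
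$$
\Omega p'+\mathcal N(p)=f_0+f_1e^{i\vartheta},\qquad f_0,f_1\in\mathbb C .
$$
By translation invariance in $\vartheta$, we have $f_1=c\,g(|c|^2,\Omega)$, where $g=i(\Omega-\frac12)+O(|c|^2)$. Determine $\Omega$ by $\operatorname{Im}g=0$. Then $\bar cf_1$ is real. It remains to prove $f_0=f_1=0$.

Let $F(z,\bar z)$ be a real solution of
$$
\tfrac i2F_{zz}=qF_z+\bar rF_{\bar z}. \tag{10}
$$
Integration by parts gives $\operatorname{Re}\langle F_z(p)(\Omega p'+\mathcal N(p))\rangle=0$. Indeed, the first term is a derivative, the term $\frac i2F_{z\bar z}|p'|^2$ is imaginary, and the remaining terms cancel by (10). Hence
$$
\operatorname{Re}\langle F_z(p)(f_0+f_1e^{i\vartheta})\rangle=0. \tag{11}
$$

The values $F_z(0)\in\mathbb C$ and $F_{z\bar z}(0)\in\mathbb R$ can be prescribed freely. To see this, consider the commutative algebra with generators $X,Y$ and relations
$$
\tfrac i2X^2=qX+\bar rY,\qquad -\tfrac i2Y^2=\bar qY+rX .
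$$
It has the basis $1,X,Y,XY$, since the leading monomials $X^2,Y^2$ are coprime. Apply a suitable linear functional to $e^{zX+\bar zY}$ and take the real part.

The choices $F_z(0)=1$ and $F_z(0)=i$ in (11) give
$$
|f_0|\le C|c|(|f_0|+|f_1|).
$$
Next choose $F_z(0)=0$ and $F_{z\bar z}(0)=1$. Then $F_{zz}(0)=0$ by (10), so $F_z(p)=\bar ce^{-i\vartheta}+O(|c|^2)$, and (11) gives
$$
|c||f_1|\le C|c|^2(|f_0|+|f_1|).
$$
For small $c$, both $f_0$ and $f_1$ vanish. ∎

Let $dp[\zeta]$ be the real differential of $p$ with respect to $c$, applied to $\zeta\in\mathbb C$. Put
$$
L_cW=\Omega W'+\tfrac i2W''+2qp'W'+2r\bar p'\bar W' .
$$
Every $h\in H^j$ has a unique decomposition
$$
h=h_0+dp[h_1]-L_ch_\perp,\qquad h_0,h_1\in\mathbb C,\quad h_\perp\in H^{j+2}_\perp, \tag{12}
$$
which depends analytically on small $c$. For $c=0$ this is the Fourier decomposition, and invertibility persists under small perturbations.

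## VI. Amplification on a background

We now let one of these waves cross a non-uniform background. For $q\ne i/2$, a wave of vanishing norm can acquire a fixed amplitude in this way.

### The modulation equations

Let $N$ be large and $s=Nt$. We seek
$$
z=m(s,x)+p\big(c(s,x),N\theta(s,x)\big)+O(N^{-1}),\qquad \theta_x=k,\quad \theta_s=-k^2\Omega(c).
$$
By (9), the terms of order $N^2$ in (8) cancel. Define
$$
h=\tfrac i2k_xp'+ik\,dp'[c_x]+2k\big(qp'\zeta+r\bar p'\bar\zeta\big),\qquad \zeta=m_x+dp[c_x].
$$
With a corrector $N^{-1}W(s,x,N\theta)$, the terms of order $N$ cancel if
$$
m_s+dp[c_s]=k^2L_cW+h .
$$
In view of (12), we take $W=h_\perp/k^2$ and impose
$$
m_s=h_0,\qquad c_s=h_1,\qquad k_s+(k^2\Omega)_x=0. \tag{13}
$$

The function $h$ is real-linear in $(k_x,km_x,kc_x)$. Inserting $p=ce^{i\vartheta}+O(|c|^2)$, we find that (13) has the form
$$
\begin{aligned}
m_s&=O(c)\cdot(k_x,km_x,kc_x),\\
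c_s+kc_x+\tfrac12k_xc-2iqkm_xc&=O(c^2)\cdot(k_x,km_x)+O(c)\cdot kc_x,\\
k_s+kk_x&=O(c^2)\cdot kk_x+O(c)\cdot k^2c_x .
\end{aligned} \tag{14}
$$
Here $O(c^l)\cdot(\ldots)$ denotes a real-linear form whose coefficients are analytic in $c$ and vanish to order $l$ at $c=0$. Likewise, $h_\perp=O(c)\cdot(k_x,km_x,kc_x)$.

### The background

For $\Gamma\in\mathbb C$ put $\lambda(\Gamma)=\operatorname{Re}(2iq\Gamma)-\frac12$. There is a $\Gamma$ with
$$
\lambda(\Gamma)\,\big(\operatorname{Re}\Gamma+\tfrac12\big)>0. \tag{15}
$$
Otherwise the affine function $\lambda$ would vanish on the line $\operatorname{Re}\Gamma=-\frac12$, and so be a multiple of $\operatorname{Re}\Gamma+\frac12$. Evaluation at $\Gamma=0$ shows that the multiple is $-1$, which means $q=i/2$. This is the only place where we use $q\neq i/2$.

Fix such a $\Gamma$, and write $s=e^\sigma$ and $x=e^y$ for $x>0$. According to the common sign of the factors in (15), choose a background $m_0$ and an interval for $\sigma$:
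$$
\begin{aligned}
(+)\quad &m_0=\frac\Gamma2\ln\frac{x^2+e^{-2n}}{x^2+1}-\frac12\ln(x^2+1),&&-n\le\sigma\le0,\quad n\in\mathbb N;\\
(-)\quad &m_0=\frac\Gamma2\ln(x^2+1),&&0\le\sigma<\infty .
\end{aligned}
$$
In both cases $\psi[m_0]\in\mathcal H$. The derivative $\partial_ym_0$ is holomorphic and bounded for $|\operatorname{Im}y|<\frac12$, and $m_0(e^\sigma)=\Gamma\sigma+O(1)$ on the chosen interval. Both bounds are uniform in $n$.

If the right sides of (14) are dropped, a solution is given by $m=m_0$, $k=x/s$ and $c=w$, where
$$
w=\delta\,\exp\big(2iq\,m_0(e^y)-\sigma/2\big)\,\cosh^{-K}(y-\sigma).
$$
Take $K\ge K_1+\sup|2q\,\partial_ym_0|$, with a large constant $K_1$ specified below. Put $\nu=\min(|\lambda(\Gamma)|,1)$. Then, in the strip,
$$
|w|\le C\varepsilon(\sigma),\qquad \varepsilon(\sigma)=\delta e^{-\nu|\sigma|}, \tag{16}
$$
and $\partial_yw/w$ is bounded. The constants are independent of $n$ and $\delta$.

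### Solution of the modulation equations

Write
$$
m=m_0+m_1,\qquad k=e^{y-\sigma}(1+k_1),\quad k_1=\varepsilon\kappa,\qquad c=we^{2iqm_1}(1+c_1).
$$
Then $sk\,\partial_x=(1+k_1)\partial_y$ and $sk_x=1+k_1+\partial_yk_1$. Equations (14) become
$$
\begin{aligned}
\partial_\sigma m_1&=O(w),\\
(\partial_\sigma+\partial_y+1)k_1&=-k_1(k_1+\partial_yk_1)+O(w^2),\\
(\partial_\sigma+\partial_y)c-(2iq\,\partial_ym-\tfrac12)c&=-k_1\partial_yc-\tfrac12(k_1+\partial_yk_1)c+2iqk_1c\,\partial_ym+O(w^2).
\end{aligned}
$$
The $O$-terms are affine in the $y$-derivatives of the unknowns. The left side of the last equation equals
$$
we^{2iqm_1}\big[(\partial_\sigma+\partial_y)c_1+2iq(1+c_1)\partial_\sigma m_1\big].
$$
After dividing by $we^{2iqm_1}$ and using (16), we obtain for $U=(m_1,\kappa,c_1)$ the system
$$
\partial_\sigma m_1=\varepsilon G_1,\qquad \Big(\partial_\sigma+\partial_y+1+\frac{\dot\varepsilon}\varepsilon\Big)\kappa=\varepsilon G_2,\qquad (\partial_\sigma+\partial_y)c_1=\varepsilon G_3 . \tag{17}
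$$

Treat real and imaginary parts as separate unknowns and continue them holomorphically in $y$. For small $\delta$, the function $G=(G_1,G_2,G_3)$ is affine in $U_y$. Its coefficients are holomorphic and bounded for $|U|<\frac12$ and $|\operatorname{Im}y|<\frac12$, uniformly in $\sigma,n,\delta$. Moreover, $1+\dot\varepsilon/\varepsilon\ge0$.

We solve (17), with $U=0$ at the left endpoint $\sigma_0$, by the usual Cauchy–Kovalevskaya argument on shrinking strips (cf. [20]). On the domain where
$$
D(\sigma,y)=\tfrac12-|\operatorname{Im}y|-L\int_{\sigma_0}^\sigma\varepsilon
$$
is positive, use the norm $\|U\|=\sup|U|+\sup D^{1/2}|U_y|$. On the ball $\|U\|\le\frac14$ we have
$$
|G(U)|\le CD^{-1/2},\qquad |G(U)-G(\tilde U)|\le CD^{-1/2}\|U-\tilde U\|.
$$
By Cauchy's estimate, the $y$-derivatives satisfy the same bounds with $D^{-3/2}$.

Integration of (17) along characteristics involves only real translations of $y$ and a damping factor at most one. In addition,
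$$
\int_{\sigma_0}^\sigma\varepsilon D^{-1/2}d\sigma'\le\frac2L,\qquad \int_{\sigma_0}^\sigma\varepsilon D^{-3/2}d\sigma'\le\frac2L\,D(\sigma,y)^{-1/2}.
$$
For large $L$, independent of $n$ and $\delta$, the integral map is therefore a contraction of the ball.

Now fix $\delta>0$ small enough for the preceding estimates and for $L\delta/\nu\le\frac14$. The solution exists on the whole $\sigma$-interval, with $|U|\le\frac14$ for $|\operatorname{Im}y|<\frac14$. For real $y$ it has the following properties, uniformly in $n$:
$$
|c|+|\partial_\sigma m_1|\le C\delta e^{-\nu|\sigma|},\qquad\qquad |c|\ge\delta/C\quad\text{for }\sigma=0,\ 1\le x\le2. \tag{18}
$$

On each compact $\sigma$-interval, $c$ and $m_1$ are $O(e^{-K_1|y|})$, together with their derivatives in $\sigma$ and $y$. For $c$ this follows from the choice of $K$, and for $m_1$ by integrating its equation. Derivatives are controlled by Cauchy's estimate and (17). We extend $c$ and $m_1$ by zero to $x\le0$. For $x>0$ we put $\theta=\int_0^xk\,dx'$, so that $\theta_s=-k^2\Omega$.

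### From modulations to exact solutions

Fix $n$, and in case $(-)$ restrict $\sigma$ to $[0,n]$. Constants in this subsection may depend on $n$, but not on $N$. The time interval has length $O(N^{-1})$.

Call $g_1(s,x)+g_2(s,x,\vartheta)$ a *profile* if $g_1$ and its derivatives are bounded, and $g_2$ is periodic in $\vartheta$, vanishes for $x\le0$, and decays with its derivatives like a high power of $(x+1/x)^{-1}$. Only a fixed finite number of derivatives and factors $x^{\pm1}$ occur below. Thus $j$ and $K_1$ can be chosen large enough in advance.

Write $\mathcal O(N^l)$ for $N^l$ times a profile, bounded uniformly in $N$ and evaluated at $(Nt,x,N\theta)$. Each $x$-derivative raises $l$ by at most one. Set
$$
z=m+p(c,N\theta)+N^{-1}k^{-2}h_\perp(N\theta)-ibt\operatorname{Re}m_0 ,
$$
omitting the oscillating terms for $x\le0$. By (9) and (13), this satisfies (8) with $V=0$ up to a residual $\mathcal O(1)$. The last term cancels the unbounded part of $b\operatorname{Re}z$.

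The imaginary part of the residual can be absorbed by a potential. Its real part must be removed exactly. Keep $S=\operatorname{Im}z$ and put $A=\operatorname{Re}z+B$. With $\mathcal D=\partial_t+S_x\partial_x$, equation (4a) becomes
$$
\mathcal DB=-R+\mathcal O(N^{-1}),
$$
where $R$ is a profile independent of $N$.

Put $u=k\operatorname{Im}p'$ and $\omega=\Omega-\operatorname{Im}p'>0$, so that $S_x=Nu+\mathcal O(1)$. For
$$
B=N^{-1}B_1(s,x)+N^{-2}B_2(s,x,N\theta)+B_3,
$$
the leading terms cancel if
$$
k^2\omega\,B_2'=\partial_sB_1+u\,\partial_xB_1+R .
$$
The condition for a periodic $B_2$ is
$$
\big\langle\omega^{-1}(\partial_sB_1+u\,\partial_xB_1+R)\big\rangle=0 .
$$
This is a linear transport equation for $B_1$, whose coefficients have bounded derivatives. Solve it with zero initial value. Then $B_2$ is a profile, because all dependence on $\vartheta$ carries the decay required to divide by $k^2$. It remains to solve
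$$
\mathcal DB_3=R_*,\qquad R_*=\mathcal O(N^{-1}),
$$
which we do along characteristics, again with zero initial value. At once $B_3=O(N^{-2})$.

To estimate derivatives, let $a=\operatorname{Re}p(c,N\theta)$ and $\mathcal E=e^{-2a}\partial_x$. Then
$$
[\mathcal D,\mathcal E]=f\mathcal E,\qquad f=-2\mathcal Da-S_{xx}=\mathcal O(N).
$$
The terms of order $N^2$ in $f$ cancel by the real part of (9). Consequently,
$$
\begin{aligned}
\mathcal D(\mathcal EB_3)&=f\,\mathcal EB_3+\mathcal ER_*,\\
\mathcal D(\mathcal E^2B_3)&=2f\,\mathcal E^2B_3+(\mathcal Ef)\,\mathcal EB_3+\mathcal E^2R_* .
\end{aligned}
$$
Gronwall's inequality over a time $O(N^{-1})$ gives first $\mathcal EB_3=O(N^{-1})$ and then $\mathcal E^2B_3=O(1)$. Altogether,
$$
B=O(N^{-1}),\qquad B_x=O(N^{-1}),\qquad B_{xx}=O(1).
$$

Define $V$ by (4b). Since $z_x=O(N)$, these bounds give $V=O(1)$. We have obtained a regular solution $\psi[z+B]$ whose potential has strength $O(N^{-1})$.

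### The instability

In case $(+)$, let $t_0$ correspond to $\sigma=-n$, and let $\varphi$ be the limit of $\psi[m_0]$ as $n\to\infty$. The limit exists in $\mathcal H$ by dominated convergence, since $\operatorname{Re}\Gamma>-\frac12$.

In case $(-)$, let $t_0$ correspond to $\sigma=n$, and put $\varphi=\psi[m_0+m_1|_{\sigma=\infty}]$. The limit of $m_1$ exists uniformly by (18).

In both cases (18) shows that $\psi_{t_0}$ is arbitrarily close to $\varphi$ if first $n$ and then $N$ are large.

Let $t_1$ correspond to $\sigma=0$. On $1\le x\le2$ we have
$$
|\psi_{t_1}|=e^{\operatorname{Re}m+\operatorname{Re}p(c,N\theta)}+o(1).
$$
Here $m$ is bounded uniformly in $n$, and $|c|\ge\delta/C$. By (9) and (7), the distance from $\mathbb C\varphi$ is bounded below, for large $N$, by a positive constant independent of $n$. Thus (5) holds, and part (a) of the Theorem is proved. ∎

## VII. Linear and logarithmic quantum systems

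Under the hypotheses of part (b), equation (4) is
$$
\partial_t\psi+\mathcal A\psi=-iV\psi,\qquad \mathcal A\psi=-\tfrac i2\Delta\psi+ib\,\psi\ln|\psi| . \tag{19}
$$
We use two published results.

First, $\mathcal A+|b|$ is maximal monotone on the dense domain $\{\psi\in\mathcal H\cap H^1_{\rm loc}:\mathcal A\psi\in\mathcal H\}$, for either sign of $b$ ([6], Theorem 1.1; see also [7], Appendix A).

Secondly, let $\mathcal B$ be a densely defined maximal monotone operator and $f\in L^1_{\rm loc}(\mathbb R;\mathcal H)$. Then $\dot u+\mathcal Bu=f$ has a unique continuous weak solution forwards from every initial value. Weak solutions are uniform limits of strong ones, and they satisfy
$$
\|u_t-\tilde u_t\|\le\|u_s-\tilde u_s\|+\int_s^t\|f-\tilde f\|
$$
([21], Chapter III).

A contraction argument with $f=(|b|-iV)u$ now solves (19) globally. Gronwall's inequality gives
$$
\|\Phi_{t,s}\psi-\Phi_{t,s}\tilde\psi\|\le\exp\Big(|b||t-s|+\int\|V\|_\infty\Big)\|\psi-\tilde\psi\| .
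$$
Complex conjugation reverses time and supplies the backward evolution. By uniqueness it is the inverse of the forward one. The displayed bound and the continuity of trajectories give joint continuity. Regular solutions are strong solutions of (19), so they are reproduced. Conjugating by $N_\gamma$ proves part (b). ∎

## VIII. Final Remarks: Locality and Open Cases

We end with three remarks.

The first concerns the search for a complete nonlinear theory proposed in [11]. With $L^2$ wave functions and the external conditions used here, the family (1) offers only one candidate beyond the linearizable equations: the logarithmic equation, in its various gauges. This is the equation for which Lücke computed a signalling effect [9]. All other members fail already for a single particle on a line, however small their deviation from the linear equation.

Secondly, part (a) is a statement about a class of external conditions. Apart from the Gaussian collapse in Case 2, our counterexamples use time-dependent potentials. Each building block is bounded, but the potential assembled in Lemma 1 is only known to have finite strength. We do not claim the same result for $V=0$ alone. We have also used both directions of time, as invertible evolutions require. Whether a dissipative member of Case 1 has a continuous semigroup on $\mathcal H$ is not decided here.

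Finally, the Theorem does not settle whether equations satisfying (2) with $\Lambda\ne1$ have continuous evolutions. For them, (3) is not a homeomorphism of $\mathcal H$. It does preserve all positional probabilities of regular solutions, so on those solutions these equations predict nothing beyond the linear or logarithmic theory.
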